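\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\sX}{\mathscr X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
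\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mp}{Mp}

\begin{document}

\title{Distinguished Representations of Tame $p$-adic Groups without Cuspidality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hakim's multiplicity formula for distinguished tame supercuspidal representations is extended to smooth representations that need be neither supercuspidal nor irreducible, and to higher Ext groups. When $p$ is odd and prime to the order of the Weyl group, this reduces the distinction problem for every irreducible representation of a tame $p$-adic group, and every involution, to depth zero.
\end{abstract}

\tableofcontents
\parskip=.08in

\section{Introduction}

This paper removes the hypothesis of cuspidality from the $p$-adic case of Hakim's multiplicity formula \cite[Theorem 2.0.1]{H}. That formula, which refines the work of Hakim and Murnaghan \cite{HM}, concerns a tame supercuspidal representation of a group $G$ with an involution $\theta$. It counts the $G^\theta$-invariant linear forms in terms of a representation of $H_x$, the stabilizer of a vertex in a twisted Levi subgroup $H$.

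In our formula (Theorem \ref{main}), the group $H_x$ is replaced by $H$, the center of $H$ may be isotropic, and any smooth representation of $H$ of depth zero, twisted by a fixed character, is allowed. If $p$ does not divide the order of the Weyl group, all irreducible representations of $G$ are covered. The formula comes from a natural isomorphism. This isomorphism extends to Ext groups, and it detects the invariant forms whose matrix coefficients are compactly supported or square integrable on $G/G^\theta$.

Among the results that followed \cite{HM}, Zhang \cite{Zh} gave a criterion for a regular supercuspidal representation to be distinguished, and Liu and Nie \cite{LN} proved a multiplicity formula for deep level Deligne--Lusztig representations. The closest work we know on non-supercuspidal representations is that of Murnaghan \cite{Mu}. She treats the case in which $H$ is a torus, and obtains necessary conditions for distinction and a sufficient condition for relative supercuspidality. Corollary \ref{tori} gives the exact multiplicities in that case.

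Two difficulties arise without cuspidality. First, one can no longer assume that $\theta$ fixes the relevant point of the building. Second, the sign characters of \cite{HM,H}, which are defined at individual points, must be assembled into a character of $H^\theta$. We realize the Heisenberg representations attached to all points inside the Weil representation of the $p$-adic symplectic space $\fg/\fh$. An involution that contributes to the formula determines a Lagrangian subspace, and hence a line of linear forms on the Weil representation. In \S\ref{sec:dist} we show that this one line supplies the invariant forms at every point, fixed by $\theta$ or not.

The correspondence between representations of $H$ and of $G$ is built in \S\ref{sec:constr} from Yu's construction \cite{Yu}. The existence of such a correspondence is not new. It is due to Adler, Fintzen, Mishra and Ohara \cite{AFMO} for individual Bernstein blocks, and to Dat and Fintzen \cite{DF} for the larger categories used here. Both papers use the twist of \cite{FKS}. As in \cite{DF}, we work with a consistent family of Heisenberg--Weil representations on the building. Metaplectic groups also appear in the approach of Fintzen and Kaletha \cite{FK} to Yu's construction. We include the construction because we need a particular normalization, which we have not compared with theirs.

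We do not compute the depth-zero multiplicities in general, and we add nothing to the finite field case of Hakim's theorem.

\section{Statement of the main theorem}\label{sec:statement}

Let $F$ be a nonarchimedean local field, of any characteristic, with odd residual characteristic $p$. Let $\psi$ be a character of $F$ that is nontrivial on the ring of integers $\mathfrak o$ and trivial on its maximal ideal $\fp$. Let $\bG$ be a connected reductive $F$-group that splits over a tame extension. We write $G=\bG(F)$ and $\fg=\mathrm{Lie}(\bG)(F)$, and similarly for other groups. Representations are smooth and complex, and $\ind$ denotes compact induction.

We fix the following objects:
\begin{itemize}
\item twisted Levi subgroups $\bH=\bG^0\subset\cdots\subset\bG^d=\bG$ that split over a tame extension,
\item real numbers $0<r_0<\cdots<r_{d-1}$, with $s_i=r_i/2$,
\item characters $\phi_i$ of $G^i$ for $0\le i\le d$, with $\phi=\prod_i(\phi_i|H)$,
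\item $\bG^i$-invariant linear forms $X_i$ on $\fg^i$ for $0\le i<d$.
\end{itemize}
Let $\sB$ be the image of the extended building of $H$ in the reduced building of $G$. For $i<d$ we impose Yu's genericity conditions \cite[\S\S8--9]{Yu}. In them, $\bT$ is a maximal torus of $\bH$ split by a tame extension $E$, and $h_a=da^\vee(1)$.
\begin{itemize}
\item For $y\in\sB$, the character $\phi_i$ is trivial on $G^i_{y,r_i+}$, and it is given by $\psi\circ X_i$ on $G^i_{y,r_i}/G^i_{y,r_i+}\cong\fg^i_{y,r_i}/\fg^i_{y,r_i+}$.
\item (GE1) $\ord X_i(h_a)=-r_i$ for each root $a$ of $\bG^{i+1}$ that is not a root of $\bG^i$.
\item (GE2) In the Weyl group of $\bG^{i+1}$, the stabilizer of $X_i|\mathfrak t$ modulo $\mathfrak t^*(E)_{(-r_i)+}$ is the Weyl group of $\bG^i$.
\end{itemize}
The first condition holds for all $y$ if it holds for one \cite[\S6.1]{KY}.

If $H$ acts on a vector space $\rho$, let $\rho_y$ be the subspace on which $H_{y,0+}$ acts by $\phi$. Let $\mathrm{Rep}_\phi(H)$ be the category of representations with $\rho=\sum_{y\in\sB}\rho_y$. These are the twists by $\phi$ of the representations of depth zero. In \S\ref{sec:constr} we construct a functor $\rho\mapsto\pi(\rho)$ from $\mathrm{Rep}_\phi(H)$ to representations of $G$. Some statements use the standing hypothesis of \cite{KY}:
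\begin{itemize}
\item[(T)] $p$ is not a torsion prime for the dual root datum of $\bG$.
\end{itemize}

\begin{proposition}\label{functor}
\begin{itemize}
\item[\rm(1)] The functor $\pi$ is fully faithful.
\item[\rm(2)] Every supercuspidal representation that Yu's construction produces from the groups $\bG^i$ and the characters $\phi_i$ has the form $\pi(\rho)$.
\item[\rm(3)] If {\rm(T)} holds, $\pi$ is an equivalence onto a product of Bernstein blocks of $G$. In particular, it is exact and preserves irreducibility.
\item[\rm(4)] If $p$ does not divide the order of the absolute Weyl group of $\bG$, then {\rm(T)} holds, and every irreducible representation of $G$ is $\pi(\rho)$ for some choice of the objects above and some irreducible $\rho$.
\end{itemize}
\end{proposition}

An \emph{involution} is an $F$-automorphism of $\bG$ of order two. For $g\in G$ we put $g\cdot\theta=\Int(g)\circ\theta\circ\Int(g)^{-1}$, and $G_\theta$ denotes the stabilizer of $\theta$. For any subgroup $K\subset G$, whether $\theta$-stable or not, $K^\theta$ is the group of elements of $K$ fixed by $\theta$.

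\begin{definition}
An involution $\theta$ is {\bf compatible} if it stabilizes each $\bG^i$ and the character $\phi\cdot(\phi\circ\theta)$ is trivial on $H_{y,0+}$ for all $y\in\sB$.
\end{definition}

The group $H$ permutes the compatible involutions. Each of them has an associated character
$$\varepsilon_\theta:H^\theta\to\{\pm1\}.$$
It is the character by which $H^\theta$ acts on the line of linear forms on the Weil representation of $\fg/\fh$ that are invariant under a Lagrangian subspace $W_\theta$. When $X_i\circ\theta=-X_i$ for all $i$, this subspace is $\fg^\theta/\fh^\theta$. The general definition is in \S\ref{sec:sign}.

Fix an involution $\theta$ and a character $\chi$ of $G^\theta$ that is trivial on all pro-$p$ subgroups, for example a quadratic character. Put $\sX=G/G^\theta$. A point $\xi=gG^\theta$ determines the involution $\theta_\xi=g\cdot\theta$ and the character $\chi_\xi=\chi\circ\Int(g)^{-1}$ of its stabilizer $G^{\theta_\xi}$. Let
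$$\sX^0=\{\xi\in\sX:\theta_\xi\text{ is compatible}\}.$$
We call a form $\lambda\in\Hom_{G^\theta}(\pi,\chi)$ \emph{compact} if all the functions $g\mapsto\lambda(\pi(g)^{-1}v)$ have compact support modulo $G^\theta$. For unitary $\chi$, we call it \emph{square integrable} if they are all square integrable modulo $G^\theta$. The same terms apply to $H$.

\begin{theorem}\label{main}
The set $H\backslash\sX^0$ is finite, and the following hold for all $\rho\in\mathrm{Rep}_\phi(H)$.
\begin{itemize}
\item[\rm(1)] There is an isomorphism, natural in $\rho$,
$$\Hom_{G^\theta}(\pi(\rho),\chi)\cong\bigoplus_{\xi\in H\backslash\sX^0}\Hom_{H^{\theta_\xi}}(\rho,\chi_\xi\,\varepsilon_{\theta_\xi}).$$
\item[\rm(2)] A form on the left is compact if and only if all its components on the right are compact. For unitary $\chi$, the same is true of square integrability.
\item[\rm(3)] If {\rm(T)} holds, then for all $n\ge0$
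$$\Ext^n_{G^\theta}(\pi(\rho),\chi)\cong\bigoplus_{\xi\in H\backslash\sX^0}\Ext^n_{H^{\theta_\xi}}(\rho,\chi_\xi\,\varepsilon_{\theta_\xi}).$$
\end{itemize}
\end{theorem}

To express this in the notation of \cite{H}, let $\Theta=G\cdot\theta$ and $\langle\Theta,\rho\rangle_G=\dim\Hom_{G^\theta}(\pi(\rho),1)$. For an $H$-orbit $\vartheta=H\cdot\theta'$ of compatible involutions in $\Theta$, put
$$\mathrm m_H(\vartheta)=[G_{\theta'}:G^{\theta'}(H\cap G_{\theta'})],\qquad
\langle\vartheta,\rho\rangle_H=\dim\Hom_{H^{\theta'}}(\rho,\varepsilon_{\theta'}).$$
The fiber of $\sX\to\Theta$ over $\theta'$ is a torsor under $G_{\theta'}/G^{\theta'}$, so exactly $\mathrm m_H(\vartheta)$ orbits of $H$ in $\sX^0$ lie over $\vartheta$. Thus (1) gives
\begin{equation}\label{formula}
\langle\Theta,\rho\rangle_G=\sum_\vartheta\mathrm m_H(\vartheta)\,\langle\vartheta,\rho\rangle_H.
\end{equation}

The finiteness assertion and parts (1) and (2) are proved in \S\ref{sec:orbits}. Part (3) and Proposition \ref{functor} are proved in \S\ref{sec:cases}, where we also recover Hakim's formula for Yu's supercuspidal representations.

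\section{Constructing $\pi(\rho)$}\label{sec:constr}

\subsection{Truncated logarithms}

The contents of this subsection apply to any tame group. We use the dual lattices $\fg^*_{y,(-t)+}=\{Y:Y(\fg_{y,t})\subset\fp\}$ and $\fg^*_{y,-t}=\{Y:Y(\fg_{y,t+})\subset\fp\}$. Like the lattices $\fg_{y,t}$, they are compatible with tame base change.

Any two points $y,z$ of the building lie in the apartment of a maximal $F$-torus $\bT$ split by a tame Galois extension $E$. For $y,z\in\sB$ we take $\bT\subset\bH$. Let $P(E)\subset G(E)_{y,0+}$ be the group attached to a positive Galois-invariant concave function \cite[\S2]{Yu}. As a set, it is the direct product of filtration subgroups of $T(E)$ and of the root groups. We call $P=P(E)\cap G$ a \emph{standard} group, and write $\fP\subset\fg$ for the corresponding lattice. The intersection of a standard group at $y$ with one at $z$ is standard, by uniqueness of coordinates on the big cell.

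Since $\mathfrak o_E$ contains an element of trace one, semilinear $\mathfrak o_E$-modules have trivial $H^1$. Filtering $P(E)$ therefore gives, as in \cite[\S2]{Yu},
\begin{equation}\label{graded}
H^1(\Gal(E/F),P(E))=1,\qquad
\frac{P\cap G_{y,t}}{P\cap G_{y,t+}}\cong\frac{\fP\cap\fg_{y,t}}{\fP\cap\fg_{y,t+}}\quad(t>0).
\end{equation}

We also use the vanishing of $H^1$ for a finite group of order prime to $p$ acting on a pro-$p$ group. It implies that such a finite group has a fixed point on every equivariant torsor, and that fixed points lift along equivariant surjections of pro-$p$ groups.

\begin{lemma}\label{log}
For $s>0$ there are maps $\log_y:G_{y,s}\to\fg_{y,s}/\fg_{y,2s+}$ with the following properties.
\begin{itemize}
\item[\rm(1)] $\log_y(gg')=\log_yg+\log_yg'+\frac12[\log_yg,\log_yg']$. The map $\log_y$ induces the Moy--Prasad isomorphism on $G_{y,t}/G_{y,t+}$ for $s\le t\le2s$, and its fibers are the cosets of $G_{y,2s+}$.
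\item[\rm(2)] For an $F$-automorphism $\alpha$, we have $\log_{\alpha y}\circ\,\alpha=\alpha\circ\log_y$. The maps also commute with the homomorphism to $\bG$ from the simply connected cover of its derived group.
\item[\rm(3)] If $P\subset G_{y,s}\cap G_{z,s}$ is standard, then $(\log_y,\log_z)(P)$ is the image of $\fP$ in $\fg_{y,s}/\fg_{y,2s+}\times\fg_{z,s}/\fg_{z,2s+}$.
\end{itemize}
\end{lemma}

\begin{proof}
We work first over $E$. Choose a closed embedding of the Chevalley model of $\bG$ in $\mathrm{GL}_n$ that takes $\bT$ to diagonal matrices. The point $y$ defines a filtration $(A_t)$ of the matrix algebra, invariant under $G(E)_{y,0}$. It satisfies $\fg(E)\cap A_t=\fg(E)_{y,t}$, and $G(E)_{y,t}\subset1+A_t$ for $t>0$.

Put $\log_y(1+a)=a-a^2/2$ modulo $A_{2s+}$. The identity in (1) follows by multiplying out. On the generators of $G(E)_{y,s}$ given by root groups and cocharacters, we have
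$$\log_yx_a(u)=dx_a(u),\qquad\log_y\lambda(1+u)=d\lambda(u-u^2/2).$$
Hence $\log_y$ takes values in $\fg(E)_{y,s}/\fg(E)_{y,2s+}$ and satisfies (1). These formulas and the identity in (1) determine $\log_y$. By conjugation under $G(E)_{y,0}$, they hold for every split maximal torus whose apartment contains $y$. This proves (2) and Galois equivariance, so the map descends to $F$.

The formulas on generators are the same at $y$ and at $z$. Hence $(\log_y,\log_z)$ maps $P(E)$ into the image of the Lie ring $\fP(E)$. It is onto that image by successive approximation along the filtration at $y$. Its fibers are cosets of $P(E)\cap G(E)_{y,2s+}\cap G(E)_{z,2s+}$, so (3) follows from (\ref{graded}).
\end{proof}

\subsection{The Weil representation of $H$}\label{sec:weil}

Write $\fg^{i+1}=\fg^i\oplus\fn_i$, where $\fn_i$ comes from the roots outside $\bG^i$, and extend $X_i$ by zero on $\fn_i$. Put
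$$W=\bigoplus_{i<d}\fn_i,\qquad\langle w,w'\rangle=\sum_iX_i([w_i,w'_i]),$$
$$\Lambda_y=\bigoplus_i(\fn_i)_{y,s_i},\qquad\Lambda_y^+=\bigoplus_i(\fn_i)_{y,s_i+},\qquad\bar\Lambda_y=\Lambda_y/\Lambda_y^+.$$
By (GE1), the form is symplectic, and $\Lambda_y$ and $\Lambda_y^+$ are each other's annihilators for $\psi(\langle\ ,\ \rangle)$. The form is $H$-invariant.

Let $(\tau,\cS)$ be the irreducible smooth Heisenberg representation of $W$, so that
$$\tau(w)\tau(w')=\psi(\tfrac12\langle w,w'\rangle)\,\tau(w+w').$$
The space $\cS_y$ of vectors fixed by $\tau(\Lambda_y^+)$ is the irreducible Heisenberg representation of $\bar\Lambda_y$. Its dimension is $|\bar\Lambda_y|^{1/2}$.

We regard the metaplectic double cover $\Mp(W)$ as a group of unitary operators on $\cS$. We use the following facts from \cite[Chapter 2]{MVW}, \cite{Rao} and \cite{Ku}, in which $(\ ,\ )$ is the Hilbert symbol.
\begin{itemize}
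\item[(M1)] For a Lagrangian subspace $L$, the $\tau(L)$-invariant linear forms $\ell$ on $\cS$ form a line. If $g\in\mathrm{Sp}(W)$ stabilizes $L$, its two lifts $\tilde g$ are characterized by $\ell\circ\tilde g=c\,|\det(g|L)|^{1/2}\ell$ with $c^2=(\det(g|L),-1)_F$.
\item[(M2)] Over the stabilizer of a self-dual lattice $L$, the cover has a splitting that fixes the line of $\tau(L)$-fixed vectors pointwise.
\item[(M3)] Suppose the form is the trace of a split skew-hermitian form for a quadratic extension $F_1/F_0$. Let $\mu$ be a character of $F_1^\times$ extending the norm residue character of $F_0^\times$. Then the unitary group lifts to $\C^\times\Mp(W)$ in such a way that the constant $c$ of an element $g$ of the Siegel Levi subgroup is $\mu(\det_{F_1}(g|L))$.
\end{itemize}

\begin{lemma}\label{weil}
The homomorphism $H\to\mathrm{Sp}(W)$ lifts to a homomorphism $\omega:H\to\Mp(W)$. For any such lift and any $y\in\sB$, the group $H_{y,0+}$ acts trivially on $\cS_y$.
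\end{lemma}

\begin{proof}
Group the weights of the connected center of $\bH$ on $W$ into orbits under the Galois group and negation. This decomposes $W$ into an orthogonal sum, and it suffices to treat the summand attached to the orbit of one weight $\alpha$.

If $-\alpha$ is not Galois conjugate to $\alpha$, then $H$ stabilizes a Lagrangian subspace $L$ of the summand. As $p$ is odd, $(\,\cdot\,,-1)_F$ is unramified, so it has a square root $\mu$. Take $c=\mu(\det(g|L))$ in (M1).

Otherwise the summand is a skew-hermitian space $V$ for $F_1/F_0$, where $F_1$ and $F_0$ are the fields of definition of $\alpha$ and $\{\pm\alpha\}$. The group $H$ acts through $U(V)$. After adding to $V$ a copy with the opposite form, we may assume that $V$ is split. In (M3), take $\mu$ unramified if $F_1/F_0$ is unramified, and trivial on the principal units otherwise.

We claim that $\mu^2=(\,\cdot\,,-1)_{F_1}$. In the unramified case both sides are trivial. In the ramified case both are trivial on units, and at a uniformizer $\varpi$ with $\varpi^2\in F_0$ both equal the quadratic residue symbol of $-1$. Since $(b,-1)_{F_1}=(N_{F_1/F}b,-1)_F$, the lift in (M3) takes the Siegel Levi subgroup into the double cover. The resulting character $U(V)\to\C^\times/\{\pm1\}$ is thus trivial on this Levi subgroup. It is also trivial on the two opposite unipotent radicals, which lie in the commutator subgroup. These subgroups generate $U(V)$, which proves the first assertion.

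The group $H_{y,0+}$ acts trivially on $\bar\Lambda_y$. It therefore acts on $\cS_y$ by scalars, and it stabilizes any self-dual lattice $L$ between $\Lambda_y^+$ and $\Lambda_y$. A pro-$p$ group has at most one lift to a double cover. By (M2), then, $H_{y,0+}$ fixes the $\tau(L)$-fixed vectors, and these lie in $\cS_y$.
\end{proof}

We fix such a lift $\omega$. Both $\pi(\rho)$ and $\varepsilon_\theta$ are defined relative to it.

\subsection{The representations $\eta_y$}

For $y\in\sB$, let $J_y^{i+1}\subset G^{i+1}$ be the standard group with lattice $\fg^i_{y,r_i}\oplus(\fn_i)_{y,s_i}$. As in \cite[\S3]{Yu}, the group
$$K_y=H_{y,0+}J_y^1\cdots J_y^d=H_{y,0+}G^1_{y,s_0}\cdots G^d_{y,s_{d-1}}$$
is standard, with lattice $\fh_{y,0+}\oplus\Lambda_y$. For $j\in J_y^{i+1}$, form $\log_yj$ with $s=s_i$, and let $w_y(j)\in\bar\Lambda_y$ be the class of its $\fn_i$-component. Define operators on $\cS_y$ by
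\begin{align*}
\eta_y(h)&=\phi(h)&&(h\in H_{y,0+}),\\
\eta_y(j)&=\phi_{i+1}(j)\cdots\phi_d(j)\,\psi(X_i(\log_yj))\,\tau(w_y(j))&&(j\in J_y^{i+1}).
\end{align*}

These formulas define a representation of $K_y$. Indeed, the second is multiplicative by Lemma \ref{log}(1). It is invariant under conjugation by $H_{y,0+}J_y^1\cdots J_y^i$, and its values commute with the operators already assigned to that group. That group meets $J_y^{i+1}$ in $G^i_{y,r_i}$, where both definitions give $\phi_i\cdots\phi_d$.

The representation $\eta_y$ is irreducible, and it is the Heisenberg representation in Yu's construction. We may write uniquely
$$\eta_y(k)=c_y(k)\,\tau(w_y(k)),$$
where $w_y:K_y\to\bar\Lambda_y$ is a surjective homomorphism and $c_y(k)$ is a root of unity of $p$-power order. For $h\in H$, Lemma \ref{log}(2) gives
$$\eta_{hy}(hkh^{-1})=\omega(h)\eta_y(k)\omega(h)^{-1}.$$

Let $\tilde\bG^{i+1}$ be the simply connected cover of the derived group of $\bG^{i+1}$, and let $\tilde J_y^{i+1}\subset\tilde G^{i+1}$ be the analogue of $J_y^{i+1}$. We omit the map $\tilde G^{i+1}\to G$ from the notation. Every character of $\tilde G^{i+1}$ is trivial on $\tilde G^{i+1}_{y,0+}$ \cite[\S3.5]{Kal}. (The isotropic factors are perfect, and the commutator subgroup of $\mathrm{SL}_1(D)$ is its pro-$p$ radical.) Hence
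\begin{equation}\label{sc}
c_y(j)=\psi(X_i(\log_yj))\qquad(j\in\tilde J_y^{i+1}).
\end{equation}
By (\ref{graded}), $K_y$ is topologically generated by $H_{y,0+}$ and the images of the groups $\tilde J_y^{i+1}$.

\begin{lemma}\label{twopoints}
Let $y,z\in\sB$. Then $c_y=c_z$ on $K_y\cap K_z$, and $(w_y,w_z)(K_y\cap K_z)$ is the image of $\Lambda_y\cap\Lambda_z$ in $\bar\Lambda_y\times\bar\Lambda_z$.
\end{lemma}

\begin{proof}
Consider the elements $k$ for which $\eta_y(k)$ and $\eta_z(k)$ are restrictions of a single operator $c\,\tau(w)$ with $w\in\Lambda_y\cap\Lambda_z$. They form a group, which contains $H_{y,0+}\cap H_{z,0+}$. By Lemma \ref{log}(3), it contains each $J_y^{i+1}\cap J_z^{i+1}$, and every $w$ occurs. These subgroups generate $K_y\cap K_z$ by (\ref{graded}).
\end{proof}

For a representation $V$ of $G$, put
$$V[y]=\Hom_{K_y}(\cS_y,V).$$
An element $h\in H$ maps $V[y]$ to $V[hy]$ by $h\cdot f=h\circ f\circ\omega(h)^{-1}$. By Lemma \ref{weil}, $H_{y,0+}$ acts on $V[y]$ by $\phi$.

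We say that $z$ is \emph{near} $y$ if
$$G^i_{y,t+}\subset G^i_{z,t+}\subset G^i_{z,t}\subset G^i_{y,t}$$
for all $i$ and all $t\in\{0,s_0,\dots,s_{d-1}\}$, and likewise for the Lie algebras. This holds for all $z$ in a neighborhood of $y$, and it implies $\cS_z\subset\cS_y$. The idea of varying the point, used in the next lemma, appears in \cite[\S3]{KY}.

\begin{lemma}\label{near}
If $z$ is near $y$, restriction to $\cS_z$ is an isomorphism from the $\phi$-eigenspace of $H_{z,0+}$ in $V[y]$ onto $V[z]$.
\end{lemma}

\begin{proof}
Extend $\eta_y$ to $K'=H_{z,0+}K_y$ by letting $H_{z,0+}$ act by $\phi\,\omega$. The eigenspace in question is then $\Hom_{K'}(\cS_y,V)$. We have $K_z=H_{z,0+}(K_y\cap K_z)$, so the inclusion $\cS_z\subset\cS_y$ is $K_z$-equivariant by Lemmas \ref{weil} and \ref{twopoints}. The resulting map $\ind_{K_z}^{K'}\cS_z\to\cS_y$ is onto because $\cS_y$ is irreducible.

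The group $K_z$ contains $\ker w_y=H_{y,0+}G^1_{y,s_0+}\cdots G^d_{y,s_{d-1}+}$. Hence Lemma \ref{twopoints} gives
$$[K':K_z]=[K_y:K_y\cap K_z]=[\Lambda_y:\Lambda_z]=\dim\cS_y/\dim\cS_z.$$
The map is therefore bijective, and the lemma follows from Frobenius reciprocity.
\end{proof}

\subsection{From coefficient systems to representations}\label{sec:functor}

We use the main theorem of Lanard \cite{La}, due to Wang for $\mathrm{GL}_n$. Applied to the depth-zero idempotents and twisted by $\phi$, it says the following. Consider $H$-equivariant coefficient systems $(V_\sigma)$ on the reduced building of $H$ such that, for each vertex $x$ of each facet $\sigma$, the map $V_\sigma\to V_x$ is an isomorphism onto the $\phi$-eigenspace of $H_{\sigma,0+}$. Then $\rho\mapsto(\rho_\sigma)$ is an equivalence from $\mathrm{Rep}_\phi(H)$ to the category of these systems.

\begin{proposition}\label{R}
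For each representation $V$ of $G$, there is a representation $\cR V\in\mathrm{Rep}_\phi(H)$ with an $H$-equivariant family of isomorphisms
$$(\cR V)_y\cong V[y]\qquad(y\in\sB)$$
such that, for $z$ near $y$, the element of $V[z]$ attached to $v\in(\cR V)_z$ is the restriction of the element of $V[y]$ attached to $v$. These properties determine $\cR V$ up to unique isomorphism. The functor $\cR$ is exact and commutes with direct sums.
\end{proposition}

\begin{proof}
For a facet $\sigma$, let $C_\sigma\subset\sB$ be the preimage of its closure. This is a convex set. The group $H_{\sigma,0+}$ fixes each $y\in C_\sigma$ and contains $H_{y,0+}$. By Lemma \ref{near}, the $\phi$-eigenspaces of $H_{\sigma,0+}$ in the spaces $V[y]$, together with the restriction maps, form a local system on $C_\sigma$. Let $V_\sigma$ be its space of global sections. By convexity, $V_\sigma$ maps isomorphically to every stalk.

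If $\sigma'$ is a face of $\sigma$, restricting sections to $C_{\sigma'}$ gives a map $V_\sigma\to V_{\sigma'}$. We obtain an equivariant coefficient system of the required kind, and Lanard's theorem gives existence, uniqueness and functoriality. The last assertion holds because it holds for each functor $V\mapsto V[y]$.
\end{proof}

Put
$$Q_y=\ind_{H_{y,0+}}^H\phi,\qquad P_y=\ind_{K_y}^G\eta_y.$$
Then $\Hom_H(Q_y,\cR V)=V[y]=\Hom_G(P_y,V)$. Every $\rho\in\mathrm{Rep}_\phi(H)$ is the cokernel of a map between direct sums of the $Q_y$. By Yoneda's lemma, this map determines a map between the corresponding sums of the $P_y$, whose cokernel represents $V\mapsto\Hom_H(\rho,\cR V)$. So $\cR$ has a left adjoint.

\begin{definition}
The functor $\pi$ is the left adjoint of $\cR$. Thus $\pi(Q_y)=P_y$, and
\begin{equation}\label{adj}
\Hom_G(\pi(\rho),V)=\Hom_H(\rho,\cR V).
\end{equation}
\end{definition}

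\section{Distinguished representations}\label{sec:dist}

\subsection{The character $\varepsilon_\theta$}\label{sec:sign}

Let $\theta$ be compatible. It acts on $\sB$ and on $W$, and it lifts to each $\tilde\bG^{i+1}$. We first show that $X_i\circ\theta$ is close to $-X_i$.

Let $\tilde\bH$ be the preimage of $\bH$ in $\tilde\bG^{i+1}$, and let $y\in\sB$. For $h\in\tilde H_{y,r_i}$, formula (\ref{sc}) at $y$ and at $\theta y$ gives
$$1=\phi(h)\phi(\theta h)=\psi\big((X_i+X_i\circ\theta)(\log_yh)\big).$$
The form $X_i+X_i\circ\theta$ is fixed by the connected center of $\bH$, so it vanishes on the nontrivial weight spaces of that torus. Therefore
\begin{equation}\label{anti}
(X_i+X_i\circ\theta)\big(\tilde\fg^{i+1}_{y,r_i}+\fn_i\big)\subset\fp.
\end{equation}
In particular, $\ord(X_i+X_i\circ\theta)(h_a)>-r_i$ for all roots $a$ of $\bG^{i+1}$, taken relative to a torus $\bT$ whose apartment contains $y$.

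Define an endomorphism $u$ of $W$ by
$$\langle uw,w'\rangle=\tfrac12\big(\langle w,w'\rangle-\langle\theta w,\theta w'\rangle\big).$$
It is self-adjoint and commutes with $H$. On the root space of $a$ in $\fn_i(E)$, it is the scalar $(X_i-X_i\circ\theta)(h_a)/2X_i(h_a)$, which lies in $1+\fp_E$. The binomial series thus defines a self-adjoint square root $u^{1/2}$, and
\begin{equation}\label{small}
(u^{1/2}-1)\Lambda_y\subset\Lambda_y^+\qquad(y\in\sB).
\end{equation}
Both eigenspaces of $\theta$ are isotropic, hence Lagrangian, for the form $\langle uw,w'\rangle$. It follows that
$$W_\theta=u^{1/2}W^\theta$$
is Lagrangian for $\langle\ ,\ \rangle$. We have $hW_\theta=W_{h\cdot\theta}$ for $h\in H$.

\begin{definition}
Let $N_\theta$ be the line of $\tau(W_\theta)$-invariant linear forms on $\cS$. An element $h\in H$ maps $N_\theta$ to $N_{h\cdot\theta}$ by $\ell\mapsto\ell\circ\omega(h)^{-1}$. We define $\varepsilon_\theta$ to be the character by which $H^\theta$ acts on $N_\theta$.
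\end{definition}

The groups $\bG^\theta$ and $\bH^\theta$ are smooth with reductive identity components, so $H^\theta$ acts with determinant $\pm1$ on $\fg^\theta$ and $\fh^\theta$. The same is then true on $W_\theta\cong\fg^\theta/\fh^\theta$. Since $(\pm1,-1)_F=1$, (M1) gives $\varepsilon_\theta^2=1$.

\subsection{$\theta$-symmetry at an arbitrary point}

The main step in the proof of Theorem \ref{main} is the following. We do not assume that $\theta$ fixes $y$.

\begin{proposition}\label{symmetry}
Let $\theta$ be an involution and let $y\in\sB$.
\begin{itemize}
\item[\rm(1)] If $\Hom_{K_y^\theta}(\eta_y,1)\ne0$, then $k\cdot\theta$ is compatible for some $k\in K_y$.
\item[\rm(2)] If $k\in K_y$ and both $\theta$ and $k\cdot\theta$ are compatible, then $k\in H_{y,0+}G^\theta$.
\item[\rm(3)] If $\theta$ is compatible, restriction to $\cS_y$ is an isomorphism
$$N_\theta\cong\Hom_{K_y^\theta}(\eta_y,1).$$
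\end{itemize}
\end{proposition}

We prove this in four lemmas. The first is a version of \cite[Lemma 5.17]{HM}. We give a proof that uses only (GE1), since (GE2) need not pass to simply connected covers.

In the first two lemmas, for a given $i$, we let $\bL$ be the preimage of $\bG^i$ in $\tilde\bG=\tilde\bG^{i+1}$. We write $\tilde\fg=\fl\oplus\fn$, $r=r_i$ and $s=s_i$, and we let $X$ be the pullback of $X_i$. Elements of $\fl^*$ are extended by zero on $\fn$.

\begin{lemma}\label{rigid}
Let $\theta$ be an $F$-automorphism of $\tilde\bG$ with $\theta^2=1$. If $Y\circ\theta=-Y$ for some $Y\in X+\fl^*_{y,(-r)+}$, then $\theta(\bL)=\bL$.
\end{lemma}

\begin{proof}
We begin with an estimate. Let $\bT\subset\bL$ be an $E$-split maximal torus whose apartment contains a point $y'$ with $Y-X\in\fl^*(E)_{y',(-r)+}$. Choose root vectors with $[e_a,e_{-a}]=h_a$. Their depths $t_a$ at $y'$ satisfy $t_{-a}=-t_a$. If $\fq\ne0$ is spanned by the $e_a$ for $a$ in a set $\Psi=-\Psi$, put
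$$D(\fq)=\det\big(Y([e_a,e_b])\big)_{a,b\in\Psi}.$$
We have $\ord(Y-X)([e_a,e_b])>t_a+t_b-r$. Moreover, $X([e_a,e_b])$ vanishes unless $b=-a$ is a root in $\fn$, in which case its valuation is $-r$. Hence
\begin{equation}\label{det}
\begin{aligned}
\ord D(\fq)&=-r\dim\fq&&\text{if }\fq\subset\fn(E),\\
\ord D(\fq)&>-r\dim\fq&&\text{if }\fq\subset\fl(E).
\end{aligned}
\end{equation}

Taking $y'=y$, we see that the form $Y([\ ,\ ])$ is nondegenerate on $\fn$. Since $\fl$ is orthogonal to $\fn$, its radical lies in $\fl$. Let $\mathbf C$ be the reduced identity component of the stabilizer of $Y$ over $\overline F$. It contains the connected center $\bZ$ of $\bL$. Its Lie algebra lies in the radical of the form, so $\bZ$ acts trivially on it. Thus $\bZ$ is central in $\mathbf C$, and $\mathbf C\subset\bL$. As $\theta$ stabilizes $\mathbf C$, we conclude that $\theta(\bZ)\subset\bL$.

It follows that $\bL_1=\bL\cap\theta(\bL)$ is a Levi factor of a parabolic $E$-subgroup of $\bL$, with unipotent radical $\mathbf U$, say. By the Iwasawa decomposition, $y=vy'$ with $v\in U(E)$ and $y'$ in the building of $\bL_1$ over $E$. The element $Y-X$ is fixed by $\theta(\bZ)$, so it is the component of weight zero of
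$$\Ad^*(v^{-1})(Y-X)\in\fl^*(E)_{y',(-r)+}.$$
It therefore lies in this lattice. So (\ref{det}) applies with a torus $\bT\subset\bL_1$.

Suppose that $\fq=\fn(E)\cap\theta\fl(E)$ is nonzero. The group $\bL_1$ acts on $\fq$ and on $\theta\fq$ with determinant one. Hence $D(\fq)$ and $D(\theta\fq)$ do not depend on the choice of a split maximal torus in $\bL_1$ or of normalized root vectors. Applying $\theta$ to such a choice gives $D(\theta\fq)=\pm D(\fq)$. Since $\theta\fq\subset\fl(E)$, this contradicts (\ref{det}). So $\fq=0$, and $\bL$ and $\theta(\bL)$ have the same roots relative to $\bT$.
\end{proof}

The recursion in the next proof follows \cite[Lemma 5.15]{HM} and \cite[Lemma 3.1.2]{H}.

\begin{lemma}
If $\Hom_{K_y^\theta}(\eta_y,1)\ne0$, then the $K_y$-orbit of $\theta$ contains a compatible involution.
\end{lemma}

\begin{proof}
The hypothesis depends only on the $K_y$-orbit of $\theta$. Suppose that $\theta$ stabilizes $\bG^{i+1},\dots,\bG^d$, and lift it to $\tilde\bG=\tilde\bG^{i+1}$.

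Let $A$ be a $\theta$-fixed element of $\fl_{y,r}\oplus\fn_{y,s+}$. Apply Lemma \ref{log}(3) to $\tilde G_{y,s}\cap\tilde G_{\theta y,s}$ and lift $\theta$-fixed points. This gives a $\theta$-fixed element $g$ with $\log_yg=A$. It lies in $\tilde J_y^{i+1}$, and by (\ref{sc}) it acts on $\cS_y$ by the scalar $\psi(X(A))$. This scalar must be $1$. The elements $A$ form an $\mathfrak o$-module, so $X(A)\in\fp$ for all of them.

By duality of lattices, there is an element
$$Y\in X+\fl^*_{y,(-r)+}+\fn^*_{y,-s}$$
that vanishes on $\tilde\fg^\theta$, which means that $Y\circ\theta=-Y$. By (GE1), the map $A\mapsto\mathrm{ad}^*(A)X$ takes $\fn_{y,t}$ onto $\fn^*_{y,t-r}$ for every $t$. Successive approximation, as in \cite[Lemma 8.6]{Yu}, yields $j\in\tilde J_y^{i+1}$ with $\Ad^*(j)Y\in X+\fl^*_{y,(-r)+}$. By Lemma \ref{rigid}, the involution $j\cdot\theta$ stabilizes $\bG^i$. It still stabilizes $\bG^{i+1},\dots,\bG^d$.

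We may thus assume that $\theta$ stabilizes every $\bG^i$. The hypothesis implies that $\phi$ is trivial on $H_{y,0+}^\theta$. Each element $h$ of the $\theta$-stable pro-$p$ group $H_{y,0+}\cap H_{\theta y,0+}$ is a product $h_-h_+$ in that group with $\theta(h_\pm)=h_\pm^{\pm1}$: take for $h_-$ the square root of $h\theta(h)^{-1}$. So $\phi\cdot(\phi\circ\theta)$ is trivial on this group.

Finally, a character of $H$ that is trivial on $H_{y',0+}\cap H_{y'',0+}$ is trivial on $H_{y',0+}$. To see this, choose a maximal $F$-split torus whose apartment contains both points. Then $H_{y',0+}$ is generated by its intersection with the centralizer of this torus, which lies in $H_{y'',0+}$, and by elements of root groups, which every character kills. Applying this twice shows that $\theta$ is compatible.
\end{proof}

\begin{lemma}
If $k\in G_{y,0+}$ and both $\theta$ and $k\cdot\theta$ stabilize $\bH$, then $k\in H_{y,0+}G^\theta$.
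\end{lemma}

\begin{proof}
Put $z=\theta y\in\sB$ and $n=k\theta(k)^{-1}$. Then $n$ normalizes $\bH$ and lies in $G_{y,0+}G_{z,0+}$. We first show that $n\in H$.

Choose $\bT\subset\bH$ whose apartment contains $y$ and $z$. Let $I\supset G(E)_{y,0+}$ and $I'\supset G(E)_{z,0+}$ be the pro-$p$ Iwahori subgroups of $G(E)$ attached to two alcoves of this apartment. By conjugacy of split maximal tori, $n\in H(E)v_0$ for some $v_0$ normalizing $\bT$ and $\bH$. The Bruhat decomposition of $H(E)$ now gives
$$n\in(I\cap H(E))\,v\,(I'\cap H(E))$$
for some $v\in N_{\bG}(\bT)(E)$. The double cosets $IvI'$ are indexed by $N_{\bG}(\bT)(E)/T(E)_{0+}$, and $n\in II'$. So $v\in T(E)$, and $n\in H$.

Let $\mathscr A$ be the set of pairs $(a,b)\in G(E)_{y,0+}\times G(E)_{z,0+}$ with $ab^{-1}=n$. It is a torsor under $G(E)_{y,0+}\cap G(E)_{z,0+}$. The torsion of order prime to $p$ is Zariski dense in the connected center of $\bH$. After an unramified enlargement of $E$, this center therefore contains a finite subgroup $D$ of $H(E)$, of order prime to $p$, whose centralizer in $G(E)$ is $H(E)$.

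The group $D$ acts on $\mathscr A$ by conjugation. Its fixed set is nonempty, and is a torsor under $H(E)_{y,0+}\cap H(E)_{z,0+}$. By (\ref{graded}), this set has $F$-rational points, and they form a torsor under $H_{y,0+}\cap H_{z,0+}$. Since $\theta(n)=n^{-1}$, the map $(a,b)\mapsto(\theta b,\theta a)$ acts on the last torsor, and it has a fixed point. Thus $n=a\theta(a)^{-1}$ with $a\in H_{y,0+}$, and $a^{-1}k\in G^\theta$.
\end{proof}

\begin{lemma}
If $\theta$ is compatible, restriction to $\cS_y$ maps $N_\theta$ isomorphically onto $\Hom_{K_y^\theta}(\eta_y,1)$.
\end{lemma}

\begin{proof}
Put $z=\theta y$. Then $\theta(K_y)=K_z$, and $w_z\circ\theta=\theta\circ w_y$. We have
$$c_y(kk')=c_y(k)\,c_y(k')\,\psi(\tfrac12\langle w_y(k),w_y(k')\rangle),$$
and similarly at $z$. By (\ref{small}), $\langle\theta w,\theta w'\rangle\equiv-\langle w,w'\rangle$ modulo $\fp$ for $w,w'\in\Lambda_y$. Hence $k\mapsto c_y(k)c_z(\theta k)$ is a smooth character of $K_y$. It is trivial on $H_{y,0+}$ by compatibility, and on each $\tilde J_y^{i+1}$ by (\ref{sc}) and (\ref{anti}). So it is trivial.

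If $k\in K_y^\theta$, then $k\in K_y\cap K_z$, and Lemma \ref{twopoints} gives $c_y(k)^2=c_y(k)c_z(\theta k)=1$. As $c_y(k)$ has $p$-power order, $c_y(k)=1$.

By the same lemma, the pro-$p$ groups $K_y\cap K_z$ and $\Lambda_y\cap\Lambda_z$ map $\theta$-equivariantly onto the same subgroup of $\bar\Lambda_y\times\bar\Lambda_z$. Their groups of $\theta$-fixed points therefore have the same image. So $w_y(K_y^\theta)$ is the image of $W^\theta\cap\Lambda_y$ in $\bar\Lambda_y$. By (\ref{small}), this is also the image of $W_\theta\cap\Lambda_y$. That image is Lagrangian, because the annihilator of $(W_\theta\cap\Lambda_y)+\Lambda_y^+$ is
$$(W_\theta+\Lambda_y^+)\cap\Lambda_y=(W_\theta\cap\Lambda_y)+\Lambda_y^+.$$
It follows that $\Hom_{K_y^\theta}(\eta_y,1)$ is a line, and that it contains the restrictions of the elements of $N_\theta$.

It remains to see that restriction is nonzero on $N_\theta$. Realize $\cS$ in the Schr\"odinger model attached to $W_\theta$. Its elements are functions on $W$ with $f(a+w)=\psi(-\frac12\langle a,w\rangle)f(w)$ for $a\in W_\theta$, and $N_\theta$ is spanned by $f\mapsto f(0)$. Define $f$ to be zero outside $W_\theta+\Lambda_y^+$, and put $f(a+b)=\psi(-\frac12\langle a,b\rangle)$ for $a\in W_\theta$ and $b\in\Lambda_y^+$. This is a well-defined element of $\cS_y$ with $f(0)=1$.
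\end{proof}

\subsection{From $K_y$-orbits to $H$-orbits}\label{sec:orbits}

We return to the notation of Theorem \ref{main}.

\begin{lemma}
The set $H\backslash\sX^0$ is finite.
\end{lemma}

\begin{proof}
If $\sX^0$ is nonempty, we may assume that $\theta$ is compatible. The map $gG^\theta\mapsto g\theta(g)^{-1}$ then embeds $\sX^0$ in the set of $F$-points of the variety
$$\{n\in N_{\bG}(\bH):\theta(n)=n^{-1}\},$$
on which $\bH$ acts by twisted conjugation. Put $\theta'=\Int(n)\circ\theta$. The tangent space at $n$ is the $(-1)$-eigenspace of $\theta'$ on $\mathrm{Lie}(\bH)$, which is the image of $1-\theta'$. So the geometric orbits are open, and hence finite in number. The stabilizer $\bH^{\theta'}$ of a rational point is smooth, its identity component is reductive, and its component group is a $2$-group. Thus $H^1(F,\bH^{\theta'})$ is finite, and each geometric orbit contains finitely many $H$-orbits of rational points.
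\end{proof}

Let $\mathscr L$ be the $G$-equivariant line bundle on $\sX$ defined by $\chi$, and let $V$ be the representation of $G$ on its smooth sections. Let $\sE$ be the space of all sections of the $H$-equivariant line bundle $\xi\mapsto N_{\theta_\xi}\otimes\mathscr L_\xi$ on $\sX^0$.

\begin{proposition}\label{transfer}
There is an isomorphism $\cR V\cong\sum_{y\in\sB}\sE_y$ of representations of $H$.
\end{proposition}

\begin{proof}
An element of $V[y]$ is a $K_y$-equivariant family of vectors $f(\xi)\in\cS_y^*\otimes\mathscr L_\xi$, for $\xi\in\sX$. The character $\chi_\xi$ is trivial on the pro-$p$ group $K_y^{\theta_\xi}$. So to give $f$ is to give, at one point $\xi$ of each $K_y$-orbit, an arbitrary element of
$$\Hom_{K_y^{\theta_\xi}}(\eta_y,1)\otimes\mathscr L_\xi.$$
We apply the three parts of Proposition \ref{symmetry}. By (1), only the orbits that meet $\sX^0$ contribute. By (2), each of them meets $\sX^0$ in a single $H_{y,0+}$-orbit. By (3), for $\xi\in\sX^0$ the vector $f(\xi)$ is the restriction to $\cS_y$ of a unique $a(\xi)\in N_{\theta_\xi}\otimes\mathscr L_\xi$. Hence $f\mapsto a$ is an isomorphism $V[y]\cong\sE_y$.

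This family of isomorphisms is $H$-equivariant, by the definitions of the two actions. If $z$ is near $y$ and $a\in\sE_z$, then $f|\cS_z$ lies in $V[z]$ and corresponds to the same section $a$. The uniqueness in Proposition \ref{R} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
Frobenius reciprocity, (\ref{adj}) and Proposition \ref{transfer} give
$$\Hom_{G^\theta}(\pi(\rho),\chi)=\Hom_G(\pi(\rho),V)=\Hom_H(\rho,\cR V)=\Hom_H(\rho,\sE).$$
Evaluating sections at one point of each $H$-orbit proves (1).

For a subrepresentation $V'\subset V$, a map $\pi(\rho)\to V$ takes values in $V'$ exactly when the corresponding map $\rho\to\cR V$ takes each $\rho_y$ into $V'[y]$. To prove (2), it thus suffices to compare $f\in V[y]$ with the corresponding $a\in\sE_y$. The $K_y$-orbits in the support of $f$ correspond bijectively to the $H_{y,0+}$-orbits in the support of $a$. This proves the assertion about compactness.

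Suppose that $\chi$ is unitary. Fix invariant metrics on the line bundles, and invariant measures on $\sX$ and on the $H$-orbits in $\sX^0$. Let $\|f\|\in[0,\infty]$ be the $L^2$-norm of the image under $f$ of a unit vector of $\cS_y$. By Schur's lemma, applied on each $K_y$-orbit, this does not depend on the unit vector. It is therefore unchanged by the action of $H$ and by the restriction maps of Lemma \ref{near}. Summing over orbits gives
$$\|f\|^2=\int_{\sX^0}|a(\xi)|^2\,b(\xi,y)\,d\xi,$$
where $b$ is a positive function with $b(h\xi,hy)=b(\xi,y)$ for $h\in H$.

If $z$ is near $y$, then $b(\cdot,y)$ and $b(\cdot,z)$ are both $H_{z,0+}$-invariant, and they give the same integral for every $a\in\sE_z$. So they are equal. Since $\sB$ is connected, $b$ is independent of $y$, and hence constant on each of the finitely many $H$-orbits. Thus $\|f\|$ is finite exactly when $a$ is square integrable.
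\end{proof}

\section{Special cases and higher Ext groups}\label{sec:cases}

\subsection{The group case}

Applied to $\bG\times\bG$, Proposition \ref{symmetry} shows that $\pi$ is fully faithful. This is the one argument in which we use (GE2) directly.

\begin{lemma}\label{normalizer}
Suppose that $g\in G$ normalizes every $\bG^i$, and that $\phi\circ\Int(g)=\phi$ on $H_{y,0+}$. Then $g\in H$.
\end{lemma}

\begin{proof}
Assume inductively that $g\in G^{i+1}$. Then $g$ fixes $\phi_j$ for $j>i$. For $j<i$, the character $\phi_j$ is trivial on $H_{y,r_i}$ and on $H_{gy,r_i}$. Hence $\phi_i\circ\Int(g)=\phi_i$ on $H_{y,r_i}$, so the restriction of $X_i\circ\Ad(g)-X_i$ to $\fh$ lies in $\fh^*_{y,(-r_i)+}$.

Choose $\bT\subset\bH$ whose apartment contains $y$, and write $g=g'v$ with $g'\in G^i(E)$ and $v$ normalizing $\bT$. Then $X_i\circ\Ad(g)=X_i\circ\Ad(v)$. Condition (GE2) gives $v\in G^i(E)$, so $g\in G^i$.
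\end{proof}

\begin{proof}[Proof of Proposition \ref{functor}(1)]
Equip $\bG\times\bG$ with the subgroups $\bG^i\times\bG^i$, the characters $\phi_i^{-1}\otimes\phi_i$ and the forms $(-X_i,X_i)$. The Heisenberg representation is $\cS^\vee\otimes\cS$, where $\cS^\vee$ is the smooth dual. For the involution that exchanges the factors, $\sX=G$, and Lemma \ref{normalizer} shows that $\sX^0=H$. For $h\in H$, the line $N_{\theta_h}$ is spanned by $v^\vee\otimes v\mapsto v^\vee(\omega(h)v)$.

The space $P_y[z]$ consists of the compactly supported functions $f:G\to\Hom(\cS_z,\cS_y)$ with $f(kgk')=\eta_y(k)f(g)\eta_z(k')$. By Proposition \ref{symmetry} at the point $(y,z)$, such a function is determined by its restriction to $H$. That restriction has the form
$$f(h)=a(h)\;\mathrm{pr}_y\circ\omega(h)|\cS_z,$$
where $\mathrm{pr}_y$ is averaging over $\Lambda_y^+$, and $f\mapsto a$ is an isomorphism $P_y[z]\cong(Q_y)_z$. These isomorphisms are $H$-equivariant and compatible with restriction in $z$. Hence $\cR P_y\cong Q_y$.

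The canonical element of $P_y[y]$ corresponds to the canonical generator of $Q_y$. So the unit of adjunction $\rho\to\cR\pi(\rho)$ is an isomorphism for $\rho=Q_y$. Both functors preserve direct sums and cokernels, so it is an isomorphism for every $\rho$.
\end{proof}

\subsection{Recovering Hakim's formula}

Let $H_y$ be the stabilizer of $y\in\sB$. In Yu's construction, $H_y$ acts on $\cS_y$ through the Weil representation $\omega_y$ of the finite symplectic space $\bar\Lambda_y$. By Schur's lemma,
$$\omega(h)|\cS_y=\delta_y(h)\,\omega_y(h)\qquad(h\in H_y)$$
for a character $\delta_y$ of $H_y$. For $z$ near $y$, the group $\omega_y(H_{z,0+})$ fixes $\cS_z$ pointwise \cite[Theorem 2.4]{Ge}. By Lemma \ref{weil}, $\delta_y$ is therefore trivial on $H_{z,0+}$. In particular, twisting by $\delta_y$ preserves cuspidality for $H_{y,0}/H_{y,0+}$.

Suppose now that the center of $\bH$ is anisotropic modulo that of $\bG$, and that $x\in\sB$ is a vertex. Let $\rho'$ be an irreducible representation of $H_x$ that is $\phi$-isotypic on $H_{x,0+}$ and induces irreducibly to $H$. Put $\rho=\ind_{H_x}^H(\delta_x^{-1}\rho')$. For every representation $V$ of $G$,
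$$\Hom_H(\rho,\cR V)=\Hom_{H_x}(\delta_x^{-1}\rho',V[x])=\Hom_{H_xK_x}(\rho'\otimes\cS_x,V),$$
where $H_x$ acts by $\rho'\otimes\omega_x$ and $K_x$ acts by $1\otimes\eta_x$. Thus $\pi(\rho)=\ind_{H_xK_x}^G(\rho'\otimes\cS_x)$, which is Yu's supercuspidal representation. This proves Proposition \ref{functor}(2).

For this $\rho$, Mackey's formula turns Theorem \ref{main}(1) into
$$\langle\Theta,\rho\rangle_G=\sum_{\xi\in H_x\backslash\sX^0}\dim\Hom_{H_x^{\theta_\xi}}(\rho',\delta_x\varepsilon_{\theta_\xi}).$$
The terms with $\theta_\xi x\ne x$ vanish because $\phi^{-1}\rho'$ is cuspidal, as in the proof of \cite[Proposition 5.20]{HM}. In the other terms, $\delta_x\varepsilon_{\theta_\xi}$ is the character by which $H_x^{\theta_\xi}$ acts, through $\omega_x$, on the line in Proposition \ref{symmetry}(3). This is Hakim's character $\varepsilon_{H_x,\theta_\xi}$ \cite[Lemma 3.1.4]{H}. Collecting the terms by $H_x$-orbits of involutions gives \cite[Theorem 2.0.1]{H} for $\rho'$. (Hakim states his theorem without choosing a factorization $\phi=\prod\phi_i$. We assume that one is given.)

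\subsection{Irreducible representations and Ext groups}

We use the following theorem of Kim and Yu \cite[\S7]{KY}; see \cite{F1} for a corrected proof of the result of \cite{Yu} on which it rests. Assume (T). Above each facet of the reduced building of $H$ there are points $y\in\sB$, called generic, with this property. If $\kappa$ is an irreducible cuspidal representation of $H_{y,0}/H_{y,0+}$, let $H_{y,0}$ act on $\kappa\otimes\cS_y$ by $\kappa\otimes\phi\,\omega_y$, and let $K_y$ act by $1\otimes\eta_y$. Then this representation of $H_{y,0}K_y$ is a type: the representations of $G$ generated by their isotypic part for it form a finite product of Bernstein blocks.

\begin{proof}[Proof of Proposition \ref{functor}, parts (3) and (4)]
Let $\mathscr C$ be the product of all the blocks obtained in this way. The types restrict to multiples of $\eta_y$, so $\cR$ kills no nonzero object of $\mathscr C$.

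Conversely, suppose that $\cR V\ne0$. Choose a facet $\sigma$ of maximal dimension with $(\cR V)_\sigma\ne0$, and a generic point $y$ above it. By maximality, $\phi^{-1}\otimes V[y]$ is a cuspidal representation of $H_{y,0}/H_{y,0+}$. So is its twist by $\delta_y$, and hence $V$ contains one of the types. Thus $\cR$ kills the blocks outside $\mathscr C$, and (\ref{adj}) shows that $\pi$ takes values in $\mathscr C$.

For $V\in\mathscr C$, the counit $\pi(\cR V)\to V$ becomes an isomorphism after applying $\cR$, because the unit is an isomorphism. Its kernel and cokernel are objects of $\mathscr C$ killed by $\cR$, so they vanish. This proves (3).

Torsion primes divide the order of the Weyl group. When $p$ does not divide that order, Fintzen \cite{F2} has shown that every irreducible representation of $G$ contains a Kim--Yu type. Such a representation lies in $\mathscr C$ for the corresponding choice of groups and characters, so (4) follows from (3).
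\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Choose a resolution $Q_\bullet\to\rho$ by direct sums of the $Q_y$. Since $\pi$ is exact, $\pi(Q_\bullet)\to\pi(\rho)$ is a resolution by direct sums of the $P_y$. By Mackey's formula, a representation compactly induced from a compact open subgroup restricts to a projective representation of any closed subgroup. So these resolutions compute the Ext groups on the two sides. The isomorphism in part (1) is natural, and it therefore identifies the two complexes.
\end{proof}

\subsection{Tori}

When $\bH$ is a torus, the right side of the formula can be evaluated completely. The torus need not be elliptic.

\begin{corollary}\label{tori}
Assume {\rm(T)}, and suppose that $\bH=\bT$ is a torus. Let $\mu$ be a character of $T$ that agrees with $\phi$ on $T_{0+}$. Then $\pi(\mu)$ is irreducible, and
$$\dim\Ext^n_{G^\theta}(\pi(\mu),1)=\sum_\vartheta\mathrm m_T(\vartheta)\binom{l(\vartheta)}{n}\qquad(n\ge0).$$
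The sum is over the $T$-orbits $\vartheta=T\cdot\theta'$ of compatible involutions in $\Theta$ with $\mu|T^{\theta'}=\varepsilon_{\theta'}$, and $l(\vartheta)$ is the $F$-rank of $\bT^{\theta'}$. Moreover, $\pi(\mu)$ embeds in $L^2(G/G^\theta)$ if and only if $T/T^{\theta'}$ is compact for one of these orbits. In that case it embeds in $C_c^\infty(G/G^\theta)$.
\end{corollary}

\begin{proof}
The abelian group $T^{\theta'}$ is the product of a compact group and $\mathbb Z^{l(\vartheta)}$. So $\Ext^n$ between two of its characters is $\bigwedge^n\C^{l(\vartheta)}$ if they are equal, and zero otherwise. The matrix coefficients of a nonzero form on $\mu$ are multiples of $\mu^{-1}$. They are square integrable modulo $T^{\theta'}$ exactly when $T/T^{\theta'}$ is compact. Now apply Theorem \ref{main} and Proposition \ref{functor}(3).
\end{proof}

\begin{thebibliography}{AFMO}

\bibitem[AFMO]{AFMO} J.~D. Adler, J. Fintzen, M. Mishra and K. Ohara, \emph{Reduction to depth zero for tame $p$-adic groups via Hecke algebra isomorphisms}, arXiv:2408.07805.

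\bibitem[DF]{DF} J.-F. Dat and J. Fintzen, \emph{Parametrization and reduction to depth zero of $\overline{\mathbb Z}[\frac1p]$-blocks of tame $p$-adic groups}, arXiv:2602.12333.

\bibitem[F1]{F1} J. Fintzen, \emph{On the construction of tame supercuspidal representations}, Compos. Math. \textbf{157} (2021).

\bibitem[F2]{F2} J. Fintzen, \emph{Types for tame $p$-adic groups}, Ann. of Math. \textbf{193} (2021).

\bibitem[FK]{FK} J. Fintzen and T. Kaletha, \emph{Supercuspidal representations and types via double covers and the Fourier--Weil representation}, arXiv:2611.31396.

\bibitem[FKS]{FKS} J. Fintzen, T. Kaletha and L. Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. \textbf{172} (2023).

\bibitem[G]{Ge} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977).

\bibitem[H]{H} J. Hakim, \emph{Distinguished cuspidal representations over $p$-adic and finite fields}, arXiv:1703.08861.

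\bibitem[HM]{HM} J. Hakim and F. Murnaghan, \emph{Distinguished tame supercuspidal representations}, Int. Math. Res. Pap. (2008), arXiv:0709.3506.

\bibitem[Ka]{Kal} T. Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[KY]{KY} J.-L. Kim and J.-K. Yu, \emph{Construction of tame types}, Progr. Math. \textbf{323} (2017), arXiv:1612.04204.

\bibitem[Ku]{Ku} S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. \textbf{87} (1994).

\bibitem[La]{La} T. Lanard, \emph{Equivalence of categories between coefficient systems and systems of idempotents}, Represent. Theory \textbf{25} (2021), arXiv:1912.06566.

\bibitem[LN]{LN} B. Liu and S. Nie, \emph{Symmetric spaces over a finite ring}, arXiv:2608.17765.

\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. \textbf{1291}, Springer, 1987.

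\bibitem[Mu]{Mu} F. Murnaghan, \emph{Distinguished positive regular representations}, Bull. Iranian Math. Soc. \textbf{43} (2017).

\bibitem[R]{Rao} R. Ranga Rao, \emph{On some explicit formulas in the theory of Weil representation}, Pacific J. Math. \textbf{157} (1993).

\bibitem[Yu]{Yu} J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[Z]{Zh} C. Zhang, \emph{Distinguished regular supercuspidal representations}, Math. Ann. \textbf{376} (2020), arXiv:1702.04897.

\end{thebibliography}

\end{document}
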